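\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfU}{\mathsf U}
\newcommand{\sfV}{\mathsf V}
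\newcommand{\Id}{\mathsf I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Tr}{\mathrm{trace}}
\newcommand{\wkd}{\mathrm{wd}}

\title{On the weak Banach--Mazur distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
We prove that any two $n$-dimensional normed spaces are at weak Banach--Mazur distance at most $n^{7/10}(\log n)^{O(1)}$. Hence the projective and injective norms on their tensor product differ by a factor of at least $n^{3/10}/(\log n)^{O(1)}$. The previous exponents were $13/14$ and $1/6$, respectively.
\end{abstract}

\section{Introduction}

Fix an integer $n\ge 2$ and two $n$-dimensional real normed spaces $\X,\Y$. By John's theorem~\cite{Joh48}, the identity of $\X$ can be written as $\Id_\X=\sfV\sfU$ with $\|\sfU\|_{\X\to\Y}\|\sfV\|_{\Y\to\X}\le n$, and Gluskin~\cite{Glu81} showed that the order $n$ cannot be lowered. It is much less clear what happens when the identity is only required to be an \emph{average} of such products. For a linear operator $\sfS:\X\to\X$ put
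\begin{equation}\label{eq:def q}
q_\Y(\sfS)\eqdef\inf\Big\{\sum_i\|\sfU_i\|_{\X\to\Y}\|\sfV_i\|_{\Y\to\X}:\ \sfS=\sum_i\sfV_i\sfU_i\Big\},
\end{equation}
where the sums are finite. The weak distance between $\X$ and $\Y$ is $\wkd(\X,\Y)=\max\{q_\Y(\Id_\X),q_\X(\Id_\Y)\}$. It was introduced by Tomczak-Jaegermann~\cite{Tom84}, and the question of how large it can be dates back to that work. Its interest comes from the fact that every operator ideal norm $\alpha$ satisfies $\alpha(\Id_\X)\le\wkd(\X,\Y)\alpha(\Id_\Y)$. So it controls the ratio between the type, cotype or projection constants of $\X$ and $\Y$, just as the Banach--Mazur distance does. For background see the monograph~\cite{Tom89}, and see~\cite{LS26} for a recent survey of ways to compare convex bodies.

The example $\wkd(\ell_2^n,\ell_\infty^n)=\sqrt n$ gives a lower bound, and John's theorem gives the upper bound $n$. Rudelson~\cite{Rud95} proved that Gluskin's phenomenon does not survive averaging: $\wkd(\X,\Y)\lesssim n^{13/14}(\log n)^{15/7}$ for all $\X,\Y$.\footnote{We write $A\lesssim B$ if $A\le CB$, and $A\lessapprox B$ if $A\le (C\log n)^CB$, where $C$ is a universal constant. The symbols $\gtrsim$ and $\gtrapprox$ denote the reverse inequalities.} As far as we know, this is the best bound in the literature. Our main result is:

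\begin{theorem}\label{thm:main}
$\wkd(\X,\Y)\lessapprox n^{\frac7{10}}$ for all $n$-dimensional normed spaces $\X,\Y$.
\end{theorem}

The weak distance is closely tied to tensor norms. For finite dimensional $\X,\Y$, let
\begin{equation}\label{eq:def rho}
\rho(\X,\Y)\eqdef\max\big\{\Tr(\sfV\sfU):\ \|\sfU\|_{\X\to\Y}\le1\ \text{and}\ \|\sfV\|_{\Y\to\X}\le1\big\}.
\end{equation}
By trace duality, this is the largest ratio between the projective and the injective norm on $\X^*\otimes\Y$. Pisier~\cite{Pis83} showed that these two norms can be equivalent when both factors are infinite dimensional. Aubrun, Lami, Palazuelos, Szarek and Winter~\cite{ALPSW20} asked how small the ratio can be in finite dimensions, where it measures the advantage of global over local strategies in XOR games. They proved that $\rho(\X,\Y)\gtrapprox n^{1/6}$ if $\dim\X=\dim\Y=n$, and that $\rho(\X,\Y)\gtrapprox n^{1/8}$ if $\dim\X=n\le\dim\Y$. We improve both exponents.

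\begin{theorem}\label{thm:ratio}
If $\dim\X=\dim\Y=n$, then $\rho(\X,\Y)\gtrapprox n^{\frac3{10}}$. If $\dim\X=n\le\dim\Y<\infty$, then $\rho(\X,\Y)\gtrapprox n^{\frac16}$.
\end{theorem}

These theorems do not settle either question completely. We have no matching examples, and we do not claim that any of our exponents is optimal.

\subsection*{On the proof of Theorem~\ref{thm:main}}
We identify each $n$-dimensional space and its dual with $\R^n$, and $x\otimes y$ is the operator $z\mapsto\langle y,z\rangle x$. Operators called $\sfL$ or $\sfT$ map a Euclidean space into the normed space under discussion, operators called $\sfR$ go in the opposite direction, and $\|\cdot\|$ is the corresponding operator norm. As usual, $\ell(\sfL)=(\E\|\sfL g\|_\X^2)^{1/2}$ and $\ell(\sfR^*)=(\E\|\sfR^*g\|_{\X^*}^2)^{1/2}$, where $g$ is a standard Gaussian vector.

Since $q_\Y$ is a norm, the task is to split $\Id_\X$ into a few summands, each of which can be routed cheaply through $\Y$. Two routes are known. A product $\sfL\sfR$ can be sent through $\Y$ by a Gaussian matrix, as in the work of Benyamini and Gordon~\cite{BG81}. This is efficient when the operator norms and the $\ell$-norms of the factors are small. When the unit ball $B_\X$ or $B_{\X^*}$ has many long directions, one can instead sample points from it and pass through $\ell_1^k$ or $\ell_\infty^k$. The idea of playing these routes against each other is due to Rudelson~\cite{Rud95}, and it was developed in~\cite{ST09,ALPSW20}. To bound $\rho$ it is enough to find one large piece of $\X$ to which some route applies. For Theorem~\ref{thm:main} the pieces must add up to the identity. This is an obstacle, because the projections onto the long directions of $B_\X$ and of $B_{\X^*}$ need not commute.

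We get around it with the main idea of the proof by Friedland, Naor and Youssef~\cite{FNY26} that the Banach--Mazur radius of $\ell_\infty^n$ is $O(n^{2/3})$. They maximize the determinant over $\Lambda+t\,\conv\Sigma_\X$, where $\Lambda$ is a set of matrices that encodes the desired structure, and $\Sigma_\X=\{x\otimes x:\ x\in B_\X\}$. The second summand is a regularizer. Perturbing it by rank-one matrices bounds the inverse of the maximizer on all of $B_\X$, and its contribution is paid for separately. We use this scheme with other sets $\Lambda$, and we add the square roots of the matrices rather than the matrices themselves. Thus, define
\begin{equation}\label{eq:def V}
\cV_\X\eqdef\big\{\sfL:\ell_2^n\to\X:\ \sfL\sfL^*\preceq\sfC\ \text{for some}\ \sfC\in\conv\Sigma_\X\big\},
\end{equation}
where $\preceq$ is the positive semidefinite order. This set is compact and convex, and it contains invertible operators. Each $\sfL\in\cV_\X$ has $\|\sfL\|\le1$, because $\|\sfL^*f\|_2^2\le\langle\sfC f,f\rangle\le1$ for $f\in B_{\X^*}$. Call a nonempty set $\Lambda$ of operators from $\ell_2^n$ to $\X$ \emph{solid} if it is compact and convex, and $\sfL\sfM\in\Lambda$ whenever $\sfL\in\Lambda$ and $\|\sfM\|_{\ell_2^n\to\ell_2^n}\le1$. The set $\cV_\X$ is solid.

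\begin{lemma}\label{lem:det}
Fix $a>0$ and a solid set $\Lambda$. Let $\sfT_0\in\Lambda$ and $\sfT_1\in\frac{\sqrt n}{a}\cV_\X$ maximize $|\det(\sfT_0+\sfT_1)|$, and put $\sfR=(\sfT_0+\sfT_1)^{-1}$. Then:
\begin{enumerate}[\rm(i)]
\item $\|\sfR\|\le a$, and $\Tr(\sfR\sfL)\le n$ for every $\sfL\in\Lambda$.
\item If $\Lambda=\{\sfL:\ \ell(\sfL)\le\sqrt n\ \text{and}\ \|\sfL\|\le b\}$ for some $b>0$, then $\sfR=\sfR_0+\sfR_1$, where $\ell(\sfR_0^*)\lessapprox\sqrt n$ and $\sfR_1^*\in\frac{\sqrt n}{b}\cV_{\X^*}$.
\end{enumerate}
\end{lemma}

The bound on the trace in part (i) is as in the Lewis lemma~\cite{Lew79}. In the setting of part (ii), a single maximization yields the identity
\begin{equation}\label{eq:three terms}
\Id_\X=\sfT_0\sfR_0+\sfT_1\sfR+\sfT_0\sfR_1.
\end{equation}
Its three terms are suited to the Gaussian route, the $\ell_1^k$ route and the $\ell_\infty^k$ route, respectively.

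We need one more route. The sampling argument is wasteful when a sum of $k$ sampled functionals has a large norm. But in that case the points of $B_\X$ that norm these sums form a second family, from which we can sample instead. We bring this family into Lemma~\ref{lem:det} as one more summand of $\Lambda$.

Here is a heuristic account of the exponent. Suppose that the long directions of $B_\X$ and $B_\Y$ have lengths $a_\X\ge a_\Y$. The Gaussian route costs about $a_\X a_\Y$, plain sampling costs about $n/a_\Y$, and sampling with the second family costs about $n/a_\X^{3/4}$. The smallest of the three is largest when $a_\X=n^{2/5}$ and $a_\Y=n^{3/10}$.

We use the following standard facts. For $\sfL:\ell_2^n\to\X$ and $\sfM:\ell_2^d\to\ell_2^n$,
\begin{equation}\label{eq:ideal}
\|\sfL\|\le\ell(\sfL)\le\sqrt n\|\sfL\|\qquad\text{and}\qquad\ell(\sfL\sfM)\le\ell(\sfL)\|\sfM\|.
\end{equation}
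Pisier's estimate for the $K$-convexity constant (see~\cite[Chapters~2 and~3]{Pis89}) implies that
\begin{equation}\label{eq:pisier}
\forall\,\sfR:\X\to\ell_2^n,\qquad\ell(\sfR^*)\lesssim(\log n)\max\big\{\Tr(\sfR\sfL):\ \ell(\sfL)\le1\big\}.
\end{equation}
Consequently~\cite{FT79,Pis89}, after a linear change of coordinates any $n$-dimensional space $\Y$ is in \emph{$\ell$-position}, by which we mean that the identity maps from $\ell_2^n$ to $\Y$ and to $\Y^*$ both have $\ell$-norm $\lessapprox\sqrt n$.

\section{Proof of Lemma~\ref{lem:det}}

Write $t=n/a^2$ and $\sfT=\sfT_0+\sfT_1$. Since $0\in\Lambda$ and $\cV_\X$ contains invertible operators, $\sfT$ is invertible. Moving $\sfT_0$ or $\sfT_1$ along a segment and differentiating $\log|\det|$, we get
\begin{equation}\label{eq:first order}
\Tr(\sfR\sfT_0)=\max_{\sfL\in\Lambda}\Tr(\sfR\sfL)\qquad\text{and}\qquad\Tr(\sfR\sfT_1)=\max_{\sfL\in\sqrt t\cV_\X}\Tr(\sfR\sfL).
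\end{equation}
If a matrix $\sfB$ satisfies $\Tr(\sfB\sfM)\le\Tr\,\sfB$ for every contraction $\sfM$, then its trace equals its trace norm, so $\sfB$ is symmetric and positive semidefinite. As $\Lambda$ and $\cV_\X$ are solid, this applies to $\sfR\sfT_0$ and to $\sfR\sfT_1$. The sum of these two matrices is $\Id_n$, so
\begin{equation}\label{eq:psd}
0\preceq\sfR\sfT_0\preceq\Id_n\qquad\text{and}\qquad0\preceq\sfR\sfT_1\preceq\Id_n.
\end{equation}
Together with~\eqref{eq:first order}, this gives the second assertion of (i).

For the first assertion, fix $x\in B_\X$ and $0<\varepsilon<1$. Put $\sfB=\sfR\sfT_1$ and $z=\sfR x$, and define
$$
\sfL_\varepsilon\eqdef\sfT\big((1-\varepsilon)\sfB^2+\varepsilon t\,z\otimes z\big)^{\frac12}.
$$
Then $\sfL_\varepsilon\sfL_\varepsilon^*=(1-\varepsilon)\sfT_1\sfT_1^*+\varepsilon t\,x\otimes x$, so $\sfL_\varepsilon\in\sqrt t\cV_\X$. Let $\mu_i$ and $\mu_i'$ be the eigenvalues, in decreasing order, of $(1-\varepsilon)\sfB^2$ and of $(1-\varepsilon)\sfB^2+\varepsilon t\,z\otimes z$. By~\eqref{eq:psd} we have $\mu_i\le\mu_i'\le1+\varepsilon t\|z\|_2^2$. Therefore
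$$
\frac{\varepsilon t\|z\|_2^2}{2\sqrt{1+\varepsilon t\|z\|_2^2}}\le\sum_{i=1}^n\Big(\sqrt{\mu_i'}-\sqrt{\mu_i}\Big)=\Tr(\sfR\sfL_\varepsilon)-\sqrt{1-\varepsilon}\,\Tr\,\sfB\stackrel{\eqref{eq:first order}}{\le}\big(1-\sqrt{1-\varepsilon}\big)\Tr\,\sfB.
$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $t\|z\|_2^2\le\Tr\,\sfB\le n$. Thus $\|\sfR\|\le a$.

We pass to (ii). Now $\Lambda$ is the intersection of the balls $\Lambda_0=\{\ell(\sfL)\le\sqrt n\}$ and $\Lambda_1=\{\|\sfL\|\le b\}$. Its support function is the infimal convolution of their support functions, and the infimum is attained. So by~\eqref{eq:first order} we can write $\sfR=\sfR_0+\sfR_1$ with
$$
\Tr(\sfR\sfT_0)=\max_{\sfL\in\Lambda_0}\Tr(\sfR_0\sfL)+\max_{\sfL\in\Lambda_1}\Tr(\sfR_1\sfL).
$$
Since $\sfT_0$ lies in both balls, it attains both maxima. Both balls are solid, so $\sfR_0\sfT_0$ and $\sfR_1\sfT_0$ are positive semidefinite. By~\eqref{eq:psd}, each of them is $\preceq\Id_n$. In particular the first maximum is at most $n$, and~\eqref{eq:pisier} gives $\ell(\sfR_0^*)\lessapprox\sqrt n$.

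The second maximum equals $b\nu$, where $\nu$ is the nuclear norm of $\sfR_1:\X\to\ell_2^n$. Hence $b\nu\le n$, and we may assume that $\nu>0$. Write $\sfR_1=\sum_j\nu_j\,u_j\otimes f_j$, where $\nu_j>0$, $\sum_j\nu_j=\nu$ and $\|u_j\|_2=\|f_j\|_{\X^*}=1$. We have $\sum_j\nu_j\langle\sfT_0^*f_j,u_j\rangle=b\nu$ and $\|\sfT_0^*f_j\|_2\le b$, which forces $\sfT_0^*f_j=bu_j$ for all $j$. It follows that $b\sum_j\nu_j\,u_j\otimes u_j=\sfR_1\sfT_0\preceq\Id_n$. By Cauchy--Schwarz, every $x\in\R^n$ then satisfies
$$
\|\sfR_1x\|_2^2\le\frac1b\sum_j\nu_j\langle f_j,x\rangle^2\le\frac n{b^2}\sum_j\frac{\nu_j}{\nu}\langle f_j,x\rangle^2.
$$
This says that $\sfR_1^*\in\frac{\sqrt n}b\cV_{\X^*}$.\qed

\section{Routing operators through $\Y$}

Definitions~\eqref{eq:def q} and~\eqref{eq:def rho} make sense for nonzero spaces of any finite dimensions. We abbreviate $q_k=q_{\ell_1^k}$. Directly from the definitions, $q_\Y(\E[\sfV\sfU])\le\E[\|\sfU\|\|\sfV\|]$ for random $\sfU,\sfV$, and for every space $\bZ$,
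\begin{equation}\label{eq:rules}
q_{\Y^*}(\sfS^*)=q_\Y(\sfS),\qquad q_\Y(\sfS)\le q_\bZ(\sfS)\,q_\Y(\Id_\bZ),\qquad|\Tr\,\sfS|\le\rho(\X,\Y)\,q_\Y(\sfS).
\end{equation}
Conjugating an operator on $\ell_1^k$ by a random signed permutation and averaging gives a multiple of the identity with the same trace. Hence $q_\Y(\Id_{\ell_1^k})\le k/\rho(\ell_1^k,\Y)$. As $\rho$ is symmetric, the last part of~\eqref{eq:rules} shows that
\begin{equation}\label{eq:trace to identity}
q_\Y\big(\Id_{\ell_1^k}\big)\le\frac{k\,q_k(\sfS)}{\Tr\,\sfS}\qquad\text{for every }\sfS:\Y\to\Y\text{ with }\Tr\,\sfS>0.
\end{equation}

Call a finitely supported random vector $\theta\in\R^n$ \emph{admissible} if it is symmetric, $\E[\theta\otimes\theta]\preceq\Id_n$, and $\|\theta\|_2^2\le2n$. For $m\in\N$, let $\cW_\X^m$ be the closed convex hull of all the operators
\begin{equation}\label{eq:def W}
\E\big[\xi\otimes(\theta_1+\dots+\theta_m)\big]:\ell_2^n\to\X.
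\end{equation}
Here $\theta_1,\dots,\theta_m$ are independent copies of an admissible vector, and $\xi$ is any $B_\X$-valued random vector on the same probability space. The set $\cW_\X^m$ is solid, since contractions preserve admissibility. Its support function is
$$
h_m(\sfR)\eqdef\max_{\sfL\in\cW_\X^m}\Tr(\sfR\sfL)=\sup_{\theta\ \mathrm{admissible}}\E\big\|\sfR^*(\theta_1+\dots+\theta_m)\big\|_{\X^*}.
$$

\begin{lemma}\label{lem:sampling}
The following hold for every $\sfR:\X\to\ell_2^n$ and $k,m\in\N$.
\begin{enumerate}[\rm(i)]
\item $h_m(\sfR)\le\sqrt{mn}\,\|\sfR\|$ and $h_m(\sfR)\lessapprox\sqrt{m+n}\,\ell(\sfR^*)$.
\item If $\sfL\in\frac{\sqrt n}a\cV_\X$ and $\|\sfR\|\le a$, then $q_k(\sfL\sfR)\lesssim\sqrt n+\frac{\sqrt n}{ak}h_k(\sfR)$.
\item If $k=\lceil n^{3/5}\rceil$, $\sfL\in n^{1/10}\cW_\X^k$, $\|\sfR\|\le n^{1/5}$ and $\ell(\sfR^*)\lessapprox\sqrt n$, then $q_k(\sfL\sfR)\lessapprox n^{3/5}$.
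\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) holds because $\E\|\theta_1+\dots+\theta_m\|_2^2\le mn$. For the second, use the symmetry of $\theta$ to insert random signs, and then replace the signs by independent standard Gaussians $g_i$. Conditioning on the $\theta_i$ and using~\eqref{eq:ideal}, we get
$$
\E\Big\|\sfR^*\sum_{i=1}^m\theta_i\Big\|_{\X^*}\lesssim\E\Big\|\sfR^*\sum_{i=1}^mg_i\theta_i\Big\|_{\X^*}\le\ell(\sfR^*)\Big(\E\Big\|\sum_{i=1}^m\theta_i\otimes\theta_i\Big\|\Big)^{\frac12}\lesssim\ell(\sfR^*)\sqrt{m+n\log n}.
$$
The last step is the matrix Chernoff inequality~\cite[Theorem~5.1.1]{Tro15}: if $n\times n$ random matrices are independent, positive semidefinite and of norm at most $K$, then the expected norm of their sum is $\lesssim$ the norm of its mean plus $K\log n$.

We claim next that
\begin{equation}\label{eq:sampling}
\forall\,\sfL\in\cW_\X^m,\qquad q_k(\sfL\sfR)\lesssim\sqrt m\,\|\sfR\|+\frac1kh_{km}(\sfR).
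\end{equation}
By convexity and continuity we may take $\sfL=\E[\xi\otimes\eta]$ as in~\eqref{eq:def W}, with $\eta=\theta_1+\dots+\theta_m$. Let $(\xi_i,\eta_i)_{i=1}^k$ be independent copies of $(\xi,\eta)$. Define $\sfU:\X\to\ell_1^k$ and $\sfV:\ell_1^k\to\X$ by $\sfU x=(\langle\eta_i,\sfR x\rangle)_{i=1}^k$ and $\sfV e_i=\xi_i$. Then $\|\sfV\|\le1$ and $\E[\sfV\sfU]=k\sfL\sfR$. Let $\varepsilon_i$ be independent random signs. Symmetrization and the contraction principle~\cite[Theorem~4.12]{LT91}, applied to the function $|\cdot|$, give
$$
\E\|\sfU\|=\E\sup_{x\in B_\X}\sum_{i=1}^k|\langle\eta_i,\sfR x\rangle|\lesssim k\sup_{x\in B_\X}\E|\langle\eta,\sfR x\rangle|+\E\Big\|\sfR^*\sum_{i=1}^k\varepsilon_i\eta_i\Big\|_{\X^*}\le k\sqrt m\,\|\sfR\|+h_{km}(\sfR).
$$
This proves~\eqref{eq:sampling}.

Part (iii) is the case $m=k$ of~\eqref{eq:sampling}. Indeed, $\sqrt k\|\sfR\|\lesssim\sqrt n$, and since $k^2\ge n$, part (i) gives $h_{k^2}(\sfR)\lessapprox k\sqrt n$.

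Part (ii) is the case $m=1$ of~\eqref{eq:sampling}, once we check that $\cV_\X\subset\sqrt2\,\cW_\X^1$. Suppose that $\sfL\sfL^*\preceq\sum_j\lambda_jy_j\otimes y_j$, where $y_j\in B_\X$, $\lambda_j>0$ and $\sum_j\lambda_j=1$. Then $\sfL=\sum_j\sqrt{\lambda_j}\,y_j\otimes w_j$ for some vectors with $\sum_jw_j\otimes w_j\preceq\Id_n$. The numbers $p_j=(\lambda_j+\|w_j\|_2^2/n)/2$ have sum at most $1$. Let $(\xi,\theta)$ take each of the values
$$
\pm\Big(\sqrt{\lambda_j/(2p_j)}\;y_j,\ w_j/\sqrt{p_j}\Big)
$$
with probability $p_j/2$, and let it be $(0,0)$ otherwise. Then $\xi\in B_\X$, the vector $\theta$ is admissible, and $\E[\xi\otimes\theta]=\sfL/\sqrt2$.
\end{proof}

Next is the Gaussian route. Recall that $\gamma_2(\sfS)$ is the infimum of $\|\sfL\|\|\sfR\|$ over all factorizations $\sfS=\sfL\sfR$ through a Euclidean space. It is a norm, and $\gamma_2(\Id_\X)\le\sqrt n$ by John's theorem.

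\begin{lemma}\label{lem:gaussian}
Let $\Y$ be $n$-dimensional and in $\ell$-position, and let $\sfP$ be an orthogonal projection of rank at least $n/8$. Put $\alpha=\|\sfP\|_{\Y\to\ell_2^n}$ and $\beta=\|\sfP\|_{\ell_2^n\to\Y}$. For any finite dimensional $\X$ and any $\sfR:\X\to\ell_2^d$ and $\sfL:\ell_2^d\to\X$,
\begin{equation}\label{eq:gaussian}
q_\Y(\sfL\sfR)\lessapprox\Big(\|\sfR\|+\frac{\beta\,\ell(\sfR^*)}{\sqrt n}\Big)\Big(\|\sfL\|+\frac{\alpha\,\ell(\sfL)}{\sqrt n}\Big).
\end{equation}
If in addition $\ell(\sfL)\lessapprox\sqrt n$, $\ell(\sfR^*)\lessapprox\sqrt n$ and $\gamma_2(\sfL\sfR)\lesssim\sqrt n$, then
\begin{equation}\label{eq:gaussian split}
q_\Y(\sfL\sfR)\lessapprox\sqrt n+\alpha\|\sfR\|+\beta\|\sfL\|+\alpha\beta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sfG$ be an $n\times d$ matrix with independent standard Gaussian entries. Put $\sfU=\sfP\sfG\sfR$ and $\sfV=\sfL\sfG^*\sfP$, so that $\E[\sfV\sfU]=(\mathrm{rank}\,\sfP)\sfL\sfR$. Chevet's inequality (see~\cite[\S43]{Tom89}), together with the equivalence of Gaussian moments, states that $(\E\|\sfL'\sfG\sfR'\|^2)^{1/2}\lesssim\ell(\sfL')\|\sfR'\|+\|\sfL'\|\ell(\sfR'^*)$ for all $\sfL',\sfR'$. By~\eqref{eq:ideal}, the $\ell$-norm of $\sfP$ into $\Y$ or $\Y^*$ is $\lessapprox\sqrt n$. Hence
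$$
\big(\E\|\sfU\|^2\big)^{\frac12}\lessapprox\sqrt n\|\sfR\|+\beta\,\ell(\sfR^*)\qquad\text{and}\qquad\big(\E\|\sfV\|^2\big)^{\frac12}\lessapprox\sqrt n\|\sfL\|+\alpha\,\ell(\sfL).
$$
Now~\eqref{eq:gaussian} follows by Cauchy--Schwarz.

For~\eqref{eq:gaussian split}, take a second factorization $\sfL\sfR=\sfL'\sfR'$ with $\|\sfL'\|,\|\sfR'\|\lesssim n^{1/4}$. We may assume that the middle spaces of both factorizations have dimension $\mathrm{rank}(\sfL\sfR)$. To arrange this, compress to the orthogonal complement of $\ker\sfL\cap\mathrm{range}\,\sfR$ in $\mathrm{range}\,\sfR$, and likewise for $\sfL',\sfR'$. This increases none of the norms involved. Now $\sfL'=\sfL\sfD$ and $\sfR'=\sfD^{-1}\sfR$ for an invertible $\sfD$. By the polar decomposition we may take $\sfD$ to be positive definite.

Partition $(0,\infty)$ into $(0,1/n)$, $[n,\infty)$, and $O(\log n)$ intervals in each of which the ratio of the endpoints is at most $2$. Let $\sfQ$ be the spectral projection of $\sfD$ for one of these intervals, whose endpoints are $s<s'$. Then
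$$
\|\sfL\sfQ\|\lessapprox\min\big\{n^{1/4}/s,\sqrt n\big\}\qquad\text{and}\qquad\|\sfQ\sfR\|\lessapprox\min\big\{n^{1/4}s',\sqrt n\big\}.
$$
In every case $\|\sfL\sfQ\|\|\sfQ\sfR\|\lessapprox\sqrt n$. So~\eqref{eq:gaussian} gives
$$
q_\Y(\sfL\sfQ\sfR)\lessapprox\big(\|\sfQ\sfR\|+\beta\big)\big(\|\sfL\sfQ\|+\alpha\big)\lessapprox\sqrt n+\alpha\|\sfR\|+\beta\|\sfL\|+\alpha\beta.
$$
Summing over the intervals proves~\eqref{eq:gaussian split}.
\end{proof}

It remains to describe what the space $\Y$ has to offer. Let $\Y$ be $n$-dimensional and in $\ell$-position. John's theorem provides a positive definite $\sfC\in\conv\Sigma_\Y$ such that $\langle(n\sfC)^{-1}y,y\rangle\le1$ for all $y\in B_\Y$. Let $\sigma_1\ge\dots\ge\sigma_n>0$ be the eigenvalues of $(n\sfC)^{1/2}$, and fix a corresponding orthonormal basis of eigenvectors. For $i\le j$, let $\sfP_{i,j}$ be the orthogonal projection onto the span of the eigenvectors with indices $i,\dots,j$. Then $\sfP_{i,j}\preceq\sigma_i^2(n\sfC)^{-1}$ and $\sfP_{i,j}\preceq n\sfC/\sigma_j^2$, so
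\begin{equation}\label{eq:axes}
\|\sfP_{i,j}\|_{\Y\to\ell_2^n}\le\sigma_i\qquad\text{and}\qquad\|\sfP_{i,j}\|_{\ell_2^n\to\Y}\le\frac{\sqrt n}{\sigma_j}.
\end{equation}
Define $\sigma_1^*\ge\dots\ge\sigma_n^*$ in the same way for $\Y^*$. Put $p=\lceil n/8\rceil$ and $r=\lceil n/4\rceil$.

\begin{lemma}\label{lem:target}
With the above notation, the following hold.
\begin{enumerate}[\rm(i)]
\item If $\sigma_p\ge s$ for some $1\le s\le\sqrt n$, then $q_\Y(\Id_{\ell_1^k})\lessapprox\sqrt n/s$ for $k=\lceil n/s\rceil$.
\item If $\sigma_p\ge n^{1/5}$, then $q_\Y(\Id_{\ell_1^k})\lessapprox n^{1/5}$ for $k=\lceil n^{3/5}\rceil$.
\item Some orthogonal projection $\sfP$ of rank at least $n/2$ has $\|\sfP\|_{\Y\to\ell_2^n}\le\sigma_r$ and $\|\sfP\|_{\ell_2^n\to\Y}\le\sigma_r^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma_p\ge s$. Put $\sfL=\frac{\sqrt n}s\sfC^{1/2}$ and $\sfR=s(n\sfC)^{-1/2}\sfP_{1,p}$. Then $\sfL\in\frac{\sqrt n}s\cV_\Y$, $\|\sfR\|\le s$ and $\Tr(\sfL\sfR)=p\ge n/8$. Since $\sfR$ is a Euclidean contraction, \eqref{eq:ideal} gives $\ell(\sfR^*)\lessapprox\sqrt n$.

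If $k=\lceil n/s\rceil$, then $h_k(\sfR)\lessapprox n$ by Lemma~\ref{lem:sampling}(i), and so $q_k(\sfL\sfR)\lessapprox\sqrt n$ by Lemma~\ref{lem:sampling}(ii). Now~\eqref{eq:trace to identity} gives (i).

For (ii), take $s=n^{1/5}$ and $k=\lceil n^{3/5}\rceil$. If $h_k(\sfR)\le n^{9/10}$, then $q_k(\sfL\sfR)\lesssim n^{3/5}$ by Lemma~\ref{lem:sampling}(ii). If $h_k(\sfR)>n^{9/10}$, then there is $\sfL'\in n^{1/10}\cW_\Y^k$ with $\Tr(\sfL'\sfR)>n$, and $q_k(\sfL'\sfR)\lessapprox n^{3/5}$ by Lemma~\ref{lem:sampling}(iii). In both cases~\eqref{eq:trace to identity} gives (ii).

For (iii), intersect the range of $\sfP_{r,n}$ with its analogue for $\Y^*$. Both subspaces have codimension $r-1<n/4$. Let $\sfP$ be the orthogonal projection onto the intersection. The first part of~\eqref{eq:axes}, applied to $\Y$ and to $\Y^*$, gives $\|\sfP\|_{\Y\to\ell_2^n}\le\sigma_r$ and $\|\sfP\|_{\ell_2^n\to\Y}=\|\sfP\|_{\Y^*\to\ell_2^n}\le\sigma_r^*$.
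\end{proof}

\section{Deduction of Theorem~\ref{thm:main} from Lemma~\ref{lem:det}}

By symmetry it is enough to prove that $q_\Y(\Id_\X)\lessapprox n^{7/10}$. Put $\Y$ in $\ell$-position and keep the notation of Lemma~\ref{lem:target}. By~\eqref{eq:rules} we may replace $(\X,\Y)$ by $(\X^*,\Y^*)$, so we may assume that $\sigma_r\ge\sigma_r^*$. Throughout this section $k=\lceil n^{3/5}\rceil$ and $\Lambda_0=\{\sfL:\ell_2^n\to\X:\ \ell(\sfL)\le\sqrt n\}$. There are three cases, and in each of them we apply Lemma~\ref{lem:det} with a different set $\Lambda$.

\smallskip
\noindent\emph{Case 1: $\sigma_p\ge n^{2/5}$.} Apply Lemma~\ref{lem:det} with $a=n^{1/5}$ and $\Lambda=\Lambda_0+n^{1/10}\cW_\X^k$. This gives
$$
\Id_\X=\sfT_0'\sfR+\sfT_0''\sfR+\sfT_1\sfR,\qquad\sfT_0'\in\Lambda_0,\quad\sfT_0''\in n^{\frac1{10}}\cW_\X^k,\quad\sfT_1\in n^{\frac3{10}}\cV_\X,
$$
with $\|\sfR\|\le n^{1/5}$. Both summands of $\Lambda$ are contained in $\Lambda$. So the trace bound of Lemma~\ref{lem:det}(i) shows that $h_k(\sfR)\le n^{9/10}$ and, by~\eqref{eq:pisier}, that $\ell(\sfR^*)\lessapprox\sqrt n$. Parts (ii) and (iii) of Lemma~\ref{lem:sampling} now give $q_k(\sfT_1\sfR+\sfT_0''\sfR)\lessapprox n^{3/5}$. Also $q_\Y(\Id_{\ell_1^k})\lessapprox n^{1/10}$ by Lemma~\ref{lem:target}(i). Thus $q_\Y(\sfT_1\sfR+\sfT_0''\sfR)\lessapprox n^{7/10}$ by~\eqref{eq:rules}.

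For the remaining term use Lemma~\ref{lem:gaussian} with $\sfP=\sfP_{1,p}$. Here $\beta\le n^{1/10}$ by~\eqref{eq:axes}. By~\eqref{eq:ideal}, $\alpha\lessapprox\sqrt n$ and $\|\sfT_0'\|\le\sqrt n$. So~\eqref{eq:gaussian} gives
$$
q_\Y(\sfT_0'\sfR)\lessapprox\big(n^{\frac15}+n^{\frac1{10}}\big)\sqrt n\lesssim n^{\frac7{10}}.
$$

\smallskip
\noindent\emph{Case 2: $\sigma_p<n^{2/5}$ and $\sigma_r\ge n^{3/10}$.} Apply Lemma~\ref{lem:det} with $a=n^{3/10}$ and $\Lambda=\Lambda_0$. Then $\Id_\X=\sfT_0\sfR+\sfT_1\sfR$, where $\|\sfR\|\le n^{3/10}$ and, by~\eqref{eq:pisier}, $\ell(\sfR^*)\lessapprox\sqrt n$. Put $k'=\lceil n^{7/10}\rceil$. Parts (i) and (ii) of Lemma~\ref{lem:sampling} give $q_{k'}(\sfT_1\sfR)\lessapprox\sqrt n$. Since $\sigma_p\ge\sigma_r\ge n^{3/10}$, Lemma~\ref{lem:target}(i) gives $q_\Y(\Id_{\ell_1^{k'}})\lessapprox n^{1/5}$. Hence $q_\Y(\sfT_1\sfR)\lessapprox n^{7/10}$.

For the other term, note that
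$$
\gamma_2(\sfT_0\sfR)\le\gamma_2(\Id_\X)+\|\sfT_1\|\|\sfR\|\le2\sqrt n.
$$
Use Lemma~\ref{lem:gaussian} with $\sfP=\sfP_{p,r}$, whose rank is $r-p+1\ge n/8$. By~\eqref{eq:axes}, $\alpha\le n^{2/5}$ and $\beta\le n^{1/5}$. So~\eqref{eq:gaussian split} gives
$$
q_\Y(\sfT_0\sfR)\lessapprox\sqrt n+n^{\frac25}n^{\frac3{10}}+n^{\frac15}\sqrt n+n^{\frac35}\lesssim n^{\frac7{10}}.
$$

\smallskip
\noindent\emph{Case 3: $\sigma_r<n^{3/10}$ and $\sigma_r^*<n^{3/10}$.} As $\sigma_r\ge\sigma_r^*$, this covers all the remaining possibilities. We use Lemma~\ref{lem:gaussian} with the projection of Lemma~\ref{lem:target}(iii), so $\alpha\le\sigma_r$ and $\beta\le\sigma_r^*$. We first prove that
\begin{equation}\label{eq:claim}
\sfL\in n^{\frac1{10}}\cV_\X,\quad\|\sfR_0+\sfR_1\|\le n^{\frac25},\quad\ell(\sfR_0^*)\lessapprox\sqrt n,\quad\|\sfR_1\|\le n^{\frac1{10}}\quad\Longrightarrow\quad q_\Y\big(\sfL(\sfR_0+\sfR_1)\big)\lessapprox n^{\frac7{10}}.
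\end{equation}
Write $\sfR=\sfR_0+\sfR_1$. By Lemma~\ref{lem:sampling}(i), $h_k(\sfR)\le h_k(\sfR_0)+h_k(\sfR_1)\lessapprox n+n^{9/10}$. So $q_k(\sfL\sfR)\lessapprox\sqrt n$ by Lemma~\ref{lem:sampling}(ii). If $\sigma_r\ge n^{1/5}$, then~\eqref{eq:claim} follows from Lemma~\ref{lem:target}(ii) and~\eqref{eq:rules}. Otherwise $\alpha\le n^{1/5}$. By~\eqref{eq:ideal} we have $\ell(\sfL)\le n^{3/5}$ and $\ell(\sfR^*)\lessapprox n^{3/5}$, so~\eqref{eq:gaussian} gives
$$
q_\Y(\sfL\sfR)\lessapprox\big(n^{\frac25}+n^{\frac3{10}}n^{\frac1{10}}\big)\big(n^{\frac1{10}}+n^{\frac15}n^{\frac1{10}}\big)\lesssim n^{\frac7{10}}.
$$
This proves~\eqref{eq:claim}. The proof used only the hypothesis of Case 3, which is the same for $\Y$ and $\Y^*$. Hence~\eqref{eq:claim} also holds for the pair $(\X^*,\Y^*)$.

Now apply Lemma~\ref{lem:det}(ii) with $a=b=n^{2/5}$, and consider the decomposition~\eqref{eq:three terms}. We have $\sfT_1\in n^{1/10}\cV_\X$ and $\sfR_1^*\in n^{1/10}\cV_{\X^*}$. In particular $\|\sfT_1\|,\|\sfR_1\|\le n^{1/10}$. So $q_\Y(\sfT_1\sfR)\lessapprox n^{7/10}$ by~\eqref{eq:claim}.

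The operator $\sfT_0^*:\X^*\to\ell_2^n$ has norm at most $n^{2/5}$, and $\ell(\sfT_0)\le\sqrt n$. We apply~\eqref{eq:claim} to $(\X^*,\Y^*)$, with $(\sfR_1^*,\sfT_0^*,0)$ in place of $(\sfL,\sfR_0,\sfR_1)$, and get
$$
q_\Y(\sfT_0\sfR_1)=q_{\Y^*}(\sfR_1^*\sfT_0^*)\lessapprox n^{\frac7{10}}.
$$
Finally, $\|\sfR_0\|\le\|\sfR\|+\|\sfR_1\|\le2n^{2/5}$, and by~\eqref{eq:three terms},
$$
\gamma_2(\sfT_0\sfR_0)\le\gamma_2(\Id_\X)+\|\sfT_1\|\|\sfR\|+\|\sfT_0\|\|\sfR_1\|\le3\sqrt n.
$$
Therefore~\eqref{eq:gaussian split} gives $q_\Y(\sfT_0\sfR_0)\lessapprox\sqrt n+n^{3/10}n^{2/5}+n^{3/5}\lesssim n^{7/10}$. Adding the three terms of~\eqref{eq:three terms} completes the proof.\qed

\section{Deduction of Theorem~\ref{thm:ratio}}

If $\dim\X=\dim\Y=n$, then $n\le\rho(\X,\Y)q_\Y(\Id_\X)$ by~\eqref{eq:rules}. So the first assertion follows from Theorem~\ref{thm:main}.

For the second assertion we follow the strategy of~\cite{ALPSW20}, with Lemma~\ref{lem:gaussian} and Lemma~\ref{lem:target} in place of their trichotomy. Inserting a representation of $\Id_\bZ$ as in~\eqref{eq:def q} into~\eqref{eq:def rho} shows that every space $\bZ$ satisfies
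\begin{equation}\label{eq:transfer}
\rho(\bZ,\Y)\le q_\X(\Id_\bZ)\,\rho(\X,\Y).
\end{equation}
If $d\le\dim\Y$, then the Dvoretzky--Rogers lemma~\cite{DR50} gives a contraction $\sfU:\ell_2^d\to\Y$ with $\sum_{i=1}^d\|\sfU e_i\|_\Y\ge d/2$. Norming functionals of the vectors $\sfU e_i$ define a contraction $\sfV:\Y\to\ell_\infty^d$ with $\Tr(\sfV\sfU)\ge d/2$. Hence $\rho(\ell_2^d,\Y)$ and $\rho(\ell_\infty^d,\Y)$ are at least $\sqrt d/2$. Since $\rho$ does not change when both spaces are replaced by their duals, also $\rho(\ell_1^d,\Y)\ge\sqrt d/2$.

Put $\X$ in $\ell$-position, and define $\sigma_i,\sigma_i^*$ for $\X$ rather than for $\Y$. By duality we may assume that $\sigma_r\ge\sigma_r^*$. If $\sigma_r\ge n^{1/3}$, take $\bZ=\ell_1^d$ with $d=\lceil n^{2/3}\rceil$. Then $q_\X(\Id_\bZ)\lessapprox n^{1/6}$ by Lemma~\ref{lem:target}(i). If $\sigma_r<n^{1/3}$, take $\bZ=\ell_2^d$ with $d=\lceil n^{1/3}\rceil$. Then Lemma~\ref{lem:target}(iii) and~\eqref{eq:gaussian}, with $\sfL=\sfR=\Id_d$, give $q_\X(\Id_\bZ)\lessapprox(1+n^{1/3}\sqrt{d/n})^2\lesssim1$. In both cases~\eqref{eq:transfer} yields $\rho(\X,\Y)\gtrapprox n^{1/6}$.\qed

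\end{document}
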